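\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Km}{\operatorname{Km}}
\newcommand{\wH}{\widetilde{H}}

\title[Integral Hodge classes on products of K3 surfaces]{Integral Hodge classes on products of K3 surfaces of Picard number 18}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The known constructions of cycles on a product of two K3 surfaces give multiples of the Hodge classes, and these multiples depend on the transcendental lattices. We remove this dependence for the K3 surfaces $X$ of Picard number at least 18 which are isogenous to an Abelian surface and have no quartic complex multiplication. For every K3 or Abelian surface $Y$, twice any integral Hodge class on $X\times Y$ is algebraic. If $Y$ is a K3 surface and both transcendental lattices are divisible by 2, the integral Hodge conjecture holds for $X\times Y$. The cycles come from Shioda--Inose structures and isogenies twisted by Brauer classes.
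\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a complex projective K3 surface and let $Y$ be a K3 or an Abelian surface. Modulo products of divisors and points, a Hodge class on $X\times Y$ is a morphism between the transcendental lattices $T_X$ and $T_Y$. The integral Hodge conjecture for $X\times Y$ asks whether each of these morphisms is induced by a cycle with integer coefficients.

The classical cycles are graphs of rational maps. The map from an Abelian surface $A$ to its Kummer surface identifies $T_{\Km(A)}$ with $T_A(2)$. By Shioda and Inose \cite{SI} and Morrison \cite{Mo}, a K3 surface $X$ such that $T_X$ is primitively embedded in $U^{\oplus 3}$ is a rational double cover of a Kummer surface with transcendental lattice $T_X(2)$. Mukai \cite{Mu} used moduli spaces of sheaves to pass from a transcendental lattice to an overlattice, and Ma \cite{Ma} determined the K3 surfaces which dominate Kummer surfaces. In this way one reaches all the K3 surfaces \emph{isogenous to an Abelian surface}, i.e.\ those for which $T_X\otimes\Q$ is Hodge isometric to some $T_A\otimes\Q$.

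With rational coefficients much more is now known. Hodge isometries between arbitrary projective K3 surfaces are algebraic by \cite{Bu} and \cite{H2}, and certain Hodge similitudes are algebraic by \cite{Va}. A proof of the rational Hodge conjecture for all products of K3 surfaces is given in the recent preprint \cite{OA}, which we do not use.

With integer coefficients the conjecture fails for some products of an Enriques surface and an elliptic curve \cite{BO} and for some Abelian fourfolds \cite{EGS}. For products of K3 surfaces it is open. The constructions above do not settle it even in large Picard number, because each passage to an overlattice multiplies the class by a number depending on the index. The difficulty appears in Picard number 18, the largest one for which $T_X$ need not be primitively embedded in $U^{\oplus 3}$. To our knowledge, no multiple independent of the lattices was known to be algebraic in this case.

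We avoid these losses by keeping track of a sublattice through a Brauer class. A rational map between two twisted K3 surfaces induces a functor between their untwisted Fourier--Mukai partners, and the second Chern class of its kernel is an integral cycle. The link between sublattices and Brauer classes is due to Mukai and C\u{a}ld\u{a}raru \cite{C}, and we rely on the theorem of Huybrechts and Stellari \cite{HS2}. Chains of twisted equivalences were used in \cite{H2}, and twisted Abelian and Kummer surfaces were compared in \cite{St}. What we add is a factorization of any integral similitude into steps, each of which is realized exactly by a twisted isogeny of prime degree.

In Section \ref{subsec: prel} we translate the problem into one on similitudes of lattices. Section \ref{subsec: Kummer} collects the rational maps we need, and Section \ref{subsec: twisted} twists them by Brauer classes. The factorization is carried out in Section \ref{subsec: sim}. We call a lattice \emph{divisible by 2} if it is of the form $T(2)$ with $T$ even. Theorems \ref{thm: IHC} and \ref{thm: example 18} then give the following.

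\begin{theorem}\label{thm: intro}
Let $X$ be a projective K3 surface with $\rho(X)\geq 18$ which is isogenous to an Abelian surface and has no complex multiplication by a quartic field. Let $Y$ be any projective K3 surface or any Abelian surface.
\begin{itemize}
\item Twice every integral Hodge class on $X\times Y$ is algebraic.
\item If $Y$ is a K3 surface and $T_X$, $T_Y$ are divisible by 2, then the integral Hodge conjecture holds for $X\times Y$.
\end{itemize}
Moreover, let $A$ be an Abelian surface with $\rho(A)\geq 2$ and let $n>0$ be even. Then every Hodge isometry between $T_A(n)$ and the transcendental lattice of a K3 surface is induced by an integral cycle.
\end{theorem}

We do not prove the integral Hodge conjecture for all products of K3 surfaces. In particular we do not know whether the factor 2 in the first point is needed. The limits of the method are discussed in Section \ref{subsubsec: remarks}.

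The last two sections contain examples, built from an Abelian surface $A$ with $\End_{Hdg}(T_A\otimes\Q)=\Q$. The K3 surfaces in the table are not Kummer surfaces and have no Shioda--Inose structure, and the integral Hodge conjecture holds for the products in the last column.
$$\begin{array}{|c|c|c|c|}\hline
\mbox{Section}&\rho&\mbox{transcendental lattice}&\mbox{products}\\ \hline
\ref{sec: 18}&18&T_{X_n}=T_A(n),\ n\geq 4\mbox{ even}&A\times X_n,\ X_k\times X_n\\ \hline
\ref{sec: 17}&17&T_{Y_n}=U(2)\oplus U(2n)\oplus\langle -4dn\rangle,\ n\geq 2&A\times Y_n,\ \Km(A)\times Y_n\\ \hline
\end{array}$$

\section{The main theorems}

\subsection{Preliminaries}\label{subsec: prel}

All surfaces are complex and projective, and all cycles have integer coefficients. Lattices are even and nondegenerate. We write $U$ for the hyperbolic plane and $L(n)$ for the lattice $L$ with the form multiplied by $n$. The length of $L$ is the minimal number of generators of $L^*/L$. If $L$ is primitive in a unimodular lattice, its length is at most the rank of $L^\perp$.

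\begin{definition}
A \emph{Hodge lattice} is a lattice $T$ of signature $(2,r-2)$, $r\leq 10$, with a line $\C\sigma\subset T\otimes\C$ such that $(\sigma,\sigma)=0$, $(\sigma,\bar\sigma)>0$ and $\sigma$ lies in no proper rational subspace. It carries the weight two Hodge structure with $T^{2,0}=\C\sigma$ and $T^{1,1}=\langle\sigma,\bar\sigma\rangle^\perp$.
\end{definition}

Every Hodge lattice is the transcendental lattice of a K3 surface, by \cite[Corollary 2.10]{Mo} and the surjectivity of the period map.

Let $S_1$, $S_2$ be K3 or Abelian surfaces. A cycle $Z\in CH^2(S_1\times S_2)$ induces a morphism of Hodge structures $Z_*:T_{S_1}\to T_{S_2}$. This is compatible with the composition of correspondences, and the transposed cycle induces the adjoint map. For a dominant rational map $f$ we write $f_*$ for the map induced by the graph. Blow ups do not change the transcendental lattice, so $(f'\circ f)_*=f'_*\circ f_*$.

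\begin{definition}
A morphism $\varphi:T_1\to T_2$ of Hodge lattices of the same rank is an \emph{integral similitude} of multiplier $m\in\Z_{>0}$ if $(\varphi x,\varphi y)=m(x,y)$ for all $x,y$, and the adjoint $\varphi^t=m\varphi^{-1}$ maps $T_2$ into $T_1$.
\end{definition}

Let $X$ be a K3 surface and $Y$ a K3 or an Abelian surface. An integral Hodge class $\xi\in H^4(X\times Y,\Z)$ induces a morphism of Hodge structures $\varphi_\xi:T_X\to T_Y$. Its adjoint is induced by the transposed class, so it is integral too.

\begin{lemma}\label{lem: reduction}
\begin{enumerate}
\item The integral Hodge classes on $X\times Y$ of degree different from 4 are algebraic.
\item The class $\xi$ is algebraic if and only if $\varphi_\xi$ is induced by a cycle.
\item If $\rho(X)\geq 18$ and $X$ has no complex multiplication by a quartic field, then $\varphi_\xi$ is zero or an integral similitude.
\end{enumerate}
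\end{lemma}

\begin{proof}
The cohomology of $X$ and $Y$ is torsion free and $X$ has no odd cohomology. So (1) follows from the K\"unneth formula and the Lefschetz theorem on $(1,1)$-classes.

For (2), subtracting the class of a cycle we may assume that $\varphi_\xi=0$ and $\xi\in H^2(X,\Z)\otimes H^2(Y,\Z)$. Since $T_X^\perp=NS(X)$, we can write $\xi=\sum D_j\otimes z_j$, where the $D_j$ are a basis of $NS(X)$ and $z_j\in H^2(Y,\Z)$. As $\xi$ has type $(2,2)$, each $z_j$ has type $(1,1)$. Hence $\xi$ is algebraic.

For (3), assume $\varphi_\xi\neq 0$. Rational transcendental lattices are irreducible Hodge structures, so $\varphi_\xi\otimes\Q$ is an isomorphism. By \cite{Z}, $E=\End_{Hdg}(T_X\otimes\Q)$ is a totally real or a CM field, and taking adjoints is complex conjugation. If $E$ is totally real, then $\dim_E(T_X\otimes\Q)\geq 3$ by \cite[Lemma 3.2]{vG}, so $E=\Q$. Otherwise $E$ is imaginary quadratic by hypothesis. In both cases the self-adjoint element $\varphi_\xi^t\varphi_\xi$ is a rational number $m$. It is an integer because it preserves $T_X$. It is positive because $(\varphi_\xi\sigma,\varphi_\xi\bar\sigma)>0$.
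\end{proof}

\begin{definition}\label{def: algebraic}
A morphism $\varphi:T_1\to T_2$ of Hodge lattices is \emph{algebraic} if, for all K3 surfaces $X_1$, $X_2$ and all Hodge isometries $T_{X_i}\simeq T_i$, it is induced by a cycle on $X_1\times X_2$.
\end{definition}

Adjoints and compositions of algebraic morphisms are algebraic. For compositions one uses that the intermediate lattice belongs to some K3 surface.

\subsection{Kummer surfaces, Shioda--Inose structures and isogenies}\label{subsec: Kummer}

We need three kinds of rational maps. The first two are classical.

\begin{theorem}\label{thm: recap SI}
\begin{enumerate}
\item {\rm (See \cite{N1}, \cite[Section 4]{Mo})} For an Abelian surface $A$, the quotient map $\kappa:A\dashrightarrow\Km(A)$ induces a Hodge isometry $\kappa_*:T_A(2)\to T_{\Km(A)}$.
\item {\rm (See \cite[Theorem 6.3]{Mo})} Let $S$ be a K3 surface such that $T_S$ has a primitive embedding in $U^{\oplus 3}$. There is a rational map $\nu:S\dashrightarrow S'$ of degree 2 onto a Kummer surface which induces a Hodge isometry $\nu_*:T_S(2)\to T_{S'}$.
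\end{enumerate}
\end{theorem}

The third kind comes from Shioda's description of the periods of 2-dimensional tori \cite{Sh1}. We say that a Hodge lattice $T$, primitively embedded in a lattice $H$, \emph{defines the Hodge structure of $H$} if $T^\perp$ is declared to be of type $(1,1)$.

\begin{lemma}\label{lem: isogeny}
Let $H_1\simeq H_2\simeq U^{\oplus 3}$ carry Hodge structures defined by Hodge lattices, and let $p$ be a prime. Let $h:H_1\to H_2$ be a morphism of Hodge structures with $(hx,hy)=p(x,y)$. Then there are an isogeny $f:A_1\to A_2$ of Abelian surfaces and Hodge isometries $H^2(A_i,\Z)\simeq H_i$ under which $f_*=h$.
\end{lemma}

\begin{proof}
Put $H'=h^{-1}(H_2)\subset H_1\otimes\Q$. The lattices $H_i$ are unimodular, so the adjoint $ph^{-1}$ is integral and $|\det h|=p^3$. Hence $H_1\subset H'\subset\frac1pH_1$, and $K=pH'/pH_1$ is a 3-dimensional subspace of $H_1/pH_1$. For $y\in H'$ we have $(py,py)=p(hy,hy)\in 2p\Z$. So the quadratic form $(x,x)/2$ vanishes on $K$.

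Let $\Gamma=\Z^4$ and identify $H_1$ with $\bigwedge^2\Gamma$, endowed with the wedge product. By the Klein correspondence, $K$ is $v\wedge(\Gamma/p\Gamma)$ for a nonzero vector $v$, or $\bigwedge^2W$ for a hyperplane $W$. The Hodge star operator of the standard basis is an isometry of $\bigwedge^2\Gamma$ which exchanges the two types. So we may assume that we are in the first case. Choose a basis $\gamma_1,\ldots,\gamma_4$ of $\Gamma$ with $\gamma_1$ lifting $v$, and set $\Gamma'=\Gamma+\Z\gamma_1/p$. Then $H'=\bigwedge^2\Gamma'$.

The period $\sigma\in\bigwedge^2\Gamma\otimes\C$ is isotropic, so it spans $\bigwedge^2P$ for a plane $P\subset\Gamma\otimes\C$. Since $(\sigma,\bar\sigma)>0$, the plane $P$ is the $(0,1)$-part of a complex structure on $V=\Gamma\otimes\R$ inducing the given orientation. Let $f$ be the natural map from $A_1=V/\Gamma$ to $A_2=V/\Gamma'$. Poincar\'e duality identifies $H^2(A_1,\Z)$ with $\bigwedge^2\Gamma=H_1$. It identifies $H^2(A_2,\Z)$ with $H'(p)$, which $h$ maps Hodge isometrically onto $H_2$. The map $f_*$ is the inclusion $\bigwedge^2\Gamma\subset\bigwedge^2\Gamma'$, so it corresponds to $h$. The tori are projective, because the complement of a lattice of signature $(2,r-2)$ in $U^{\oplus 3}$ contains a class of positive square.
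\end{proof}

\subsection{Twisted K3 surfaces}\label{subsec: twisted}

For a K3 surface $S$, or a blow up of it, one has $\Br(S)=\Hom(T_S,\Q/\Z)$; see \cite[Chapter 18]{H1}. A class $B\in H^2(S,\Q)$ defines the element $\alpha:t\mapsto(t,B)$, and every $\alpha$ arises in this way. The pull back of $\alpha$ by a surjective morphism $g$ between two such surfaces is $\alpha\circ g_*$.

For a K3 surface $S$, let $\wH(S,B,\Z)$ be the Mukai lattice $H^0\oplus H^2\oplus H^4$ with the Hodge structure of period $(0,\sigma,(\sigma,B))$. Its transcendental lattice is
\begin{equation}\label{eq: twisted T}
\{(0,t,(t,B)) : t\in\ker\alpha\}\simeq\ker\alpha .
\end{equation}
By \cite[Section 1]{HS1}, twisted sheaves on a smooth projective variety have a Chern character $\ch^B$. It is the usual one for $B=0$, it commutes with pull backs, and $\ch^{B+B'}(\mathcal F\otimes\mathcal F')=\ch^B(\mathcal F)\ch^{B'}(\mathcal F')$. A twisted kernel $\mathcal P$ on a product of two K3 surfaces acts on rational cohomology through $\ch^B(\mathcal P)\sqrt{\operatorname{td}}$. We denote this action by $\Phi_{\mathcal P}$.

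\begin{theorem}\label{thm: recap twisted}
\begin{enumerate}
\item {\rm (See \cite[Theorem 1.14.4]{N2})} Two primitive embeddings of a Hodge lattice in the even unimodular lattice of signature $(4,20)$ differ by an isometry of the latter.
\item {\rm (See \cite[Theorem 0.1]{HS2})} Let $\wH(S,B,\Z)\to\wH(S',B',\Z)$ be a Hodge isometry preserving the natural orientation of the four positive directions. Then it equals $\Phi_{\mathcal P}$, where $\mathcal P\in D^b(S\times S',\alpha^{-1}\boxtimes\alpha')$ is the kernel of an equivalence.
\end{enumerate}
\end{theorem}

All our cycles are produced by the next statement.

\begin{proposition}\label{prop: key}
Let $f:S_1\dashrightarrow S_2$ be a dominant rational map between K3 surfaces of Picard number at least 12. Let $\alpha_2\in\Br(S_2)$ and $\alpha_1=\alpha_2\circ f_*$. Then the restriction $f_*:\ker\alpha_1\to\ker\alpha_2$ is algebraic.
\end{proposition}

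\begin{proof}
Let $X_1$, $X_2$ be K3 surfaces with Hodge isometries $T_{X_i}\simeq\ker\alpha_i$, which we use as identifications. Choose classes $B_i$ defining $\alpha_i$. By \eqref{eq: twisted T} and Theorem \ref{thm: recap twisted}(1), the identifications extend to Hodge isometries
$$\psi_1:\wH(X_1,0,\Z)\to\wH(S_1,B_1,\Z),\qquad \psi_2:\wH(S_2,B_2,\Z)\to\wH(X_2,0,\Z).$$
Changing the sign of $H^0(X_i)\oplus H^4(X_i)$ reverses the orientation and fixes $T_{X_i}$. So we may assume that $\psi_1$ and $\psi_2$ preserve the orientation. Then $\psi_1=\Phi_{\mathcal P}$ and $\psi_2=\Phi_{\mathcal Q}$, where $\mathcal P$ is twisted by $1\boxtimes\alpha_1$ and $\mathcal Q$ is twisted by $\alpha_2^{-1}\boxtimes 1$.

Let $\pi:W\to S_1$ be a sequence of blow ups such that $g=f\circ\pi$ is a morphism. We have $T_W=\pi^*T_{S_1}$ and $f_*=g_*\pi^*$. So the hypothesis says that $\pi^*\alpha_1=g^*\alpha_2$ in $\Br(W)$. Hence $W$ carries a line bundle twisted by the pull back of $\alpha_1^{-1}\boxtimes\alpha_2$ under $(\pi,g)$. Its direct image $\mathcal K$ is an $(\alpha_1^{-1}\boxtimes\alpha_2)$-twisted sheaf on $S_1\times S_2$. It is supported on the graph $\Gamma_f$, where it has generic rank one. Therefore
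\begin{equation}\label{eq: leading term}
\ch^{(-B_1,B_2)}(\mathcal K)=[\Gamma_f]+(\mbox{terms of degree}>4).
\end{equation}
To see this, tensor $\mathcal K$ with a vector bundle having the opposite twist, apply the untwisted statement, and use the multiplicativity of $\ch^B$.

On $X_1\times S_1\times S_2\times X_2$ the twists of the three kernels cancel. Thus
$$\mathcal E=Rp_{14*}\big(p_{12}^*\mathcal P\otimes^L p_{23}^*\mathcal K\otimes^L p_{34}^*\mathcal Q\big)$$
is an untwisted perfect complex on $X_1\times X_2$. The Grothendieck--Riemann--Roch theorem gives $\Phi_{\mathcal E}=\psi_2\circ\Phi_{\mathcal K}\circ\psi_1$.

Let $t\in T_{X_1}$. Then $\psi_1(0,t,0)=(0,t,(t,B_1))$. By \eqref{eq: leading term}, $\Phi_{\mathcal K}$ sends this class to
$$(0,f_*t,(f_*t,B_2))+c\,(0,0,1)$$
for some $c\in\Q$. The class $(0,0,1)$ is orthogonal to the lattice \eqref{eq: twisted T}, so its image under $\psi_2$ is orthogonal to $T_{X_2}$. Hence the degree 2 part of $\Phi_{\mathcal E}(0,t,0)$ is $f_*t+D$, with $D\in NS(X_2)\otimes\Q$.

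This degree 2 part also equals $\ch_2(\mathcal E)_*t$, where $\ch_2=c_1^2/2-c_2$. The class $c_1(\mathcal E)$ is a sum of divisors pulled back from the two factors, so its square kills $t$. Therefore $f_*t+D=-c_2(\mathcal E)_*t$. The right hand side lies in $T_{X_2}$, so $D=0$. The cycle $-c_2(\mathcal E)\in CH^2(X_1\times X_2)$ induces $f_*$.
\end{proof}

\subsection{Integral similitudes}\label{subsec: sim}

\subsubsection{Extension to $U^{\oplus 4}$}

Let $\Lambda=U^{\oplus 4}$, with basis $u_1,v_1,\ldots,u_4,v_4$ of isotropic vectors such that $(u_i,v_i)=1$ and distinct pairs are orthogonal. Given $m\geq 1$ and positive divisors $d_1,\ldots,d_4$ of $m$, we call
\begin{equation}\label{eq: diagonal}
g:\Lambda\to\Lambda,\qquad g(u_i)=d_iu_i,\quad g(v_i)=\frac m{d_i}v_i
\end{equation}
a \emph{diagonal similitude} of multiplier $m$.

\begin{definition}
An integral similitude $\varphi:T_1\to T_2$ is \emph{extendable} if there are primitive embeddings $j_i:T_i\to\Lambda$ and a diagonal similitude $g$ such that $g\circ j_1=j_2\circ\varphi$ and $j_1(T_1)^\perp$ contains a nonzero isotropic vector.
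\end{definition}

\begin{proposition}\label{prop: extension}
Let $\varphi:T_1\to T_2$ be an integral similitude between Hodge lattices of rank $r$. Assume that $r\leq 3$, or that $r=4$ and $T_1$ represents zero. Then $\varphi$ is extendable.
\end{proposition}

\begin{proof}
Choose bases $a_i$ of $T_1$ and $b_i$ of $T_2$ with $\varphi(a_i)=d_ib_i$ and $d_i>0$. Each $d_i$ divides the multiplier $m$, because $m\varphi^{-1}$ is integral. Put $d_i=1$ for $i>r$ and define $g$ by \eqref{eq: diagonal}. Set
\begin{align*}
j_1(a_i)&=u_i+\frac{(a_i,a_i)}2v_i+\sum_{k<i}(a_i,a_k)v_k,\\
j_2(b_i)&=u_i+\frac{(b_i,b_i)}2v_i+\sum_{k<i}(b_i,b_k)v_k.
\end{align*}
These maps preserve the bilinear forms, and the coefficients of the $u_i$ show that they are primitive embeddings. From $d_id_k(b_i,b_k)=m(a_i,a_k)$ we get $g(j_1(a_i))=d_ij_2(b_i)$.

If $r\leq 3$, the isotropic vector $u_4$ is orthogonal to $j_1(T_1)$. If $r=4$, then $T_1\oplus T_1(-1)$ is rationally isometric to $\Lambda$. By Witt cancellation $j_1(T_1)^\perp$ is rationally isometric to $T_1(-1)$, so it represents zero.
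\end{proof}

\subsubsection{Construction of the cycles}

Let $T\subset\Lambda$ be a primitively embedded Hodge lattice and let $e\in T^\perp$ be primitive and isotropic. The lattice $H=e^\perp/\Z e$ is even unimodular of signature $(3,3)$, so $H\simeq U^{\oplus 3}$. Since $T$ is nondegenerate, it injects in $H$. Let $\overline T\subset H$ be its saturation.

A lift of $x\in\overline T$ to $e^\perp\subset\Lambda$ has the form $t+ae$, with $t\in T\otimes\Q$ and $a\in\Q$. We define
$$\alpha:\overline T\to\Q/\Z,\qquad \alpha(x)=a \bmod\Z .$$
If $a\in\Z$, then $t\in\Lambda\cap(T\otimes\Q)=T$. Hence $\ker\alpha=T$. We call $(H,\overline T,\alpha)$ the \emph{reduction of $T$ along $e$}.

\begin{theorem}\label{thm: similitudes}
Let $\varphi:T_1\to T_2$ be an extendable integral similitude. Then the following morphisms are algebraic:
\begin{enumerate}
\item $\varphi:T_1(2)\to T_2(2)$;
\item the identity maps $\iota_i:T_i\to T_i(2)$, $i=1,2$;
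\item $2\varphi:T_1\to T_2$.
\end{enumerate}
\end{theorem}

\begin{proof}
We regard $T_1$ and $T_2$ as sublattices of $\Lambda$, so that $\varphi$ is the restriction of a diagonal similitude $g$ of multiplier $m$.

(1) If $m=1$, then $\varphi$ is an isometry, and we apply Proposition \ref{prop: key} to an identity map with trivial Brauer classes. Otherwise write $m=p_1\cdots p_s$ as a product of primes. Each $d_i$ is a product of some of these factors. So $g=g_s\circ\cdots\circ g_1$, where $g_k$ is a diagonal similitude of multiplier $p_k$.

Let $T^{(k)}$ be the saturation of $g_k\cdots g_1(T_1)$ in $\Lambda$, with the transported period. Then $T^{(0)}=T_1$ and $T^{(s)}=T_2$. Both $g_k$ and $p_kg_k^{-1}$ are integral on $\Lambda$, and similitudes preserve orthogonality and isotropy. Hence $g_k:T^{(k-1)}\to T^{(k)}$ is an extendable integral similitude. It therefore suffices to treat the case where $m=p$ is prime.

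Let $e_1\in T_1^\perp$ be primitive and isotropic, and write $g(e_1)=ce_2$ with $e_2$ primitive and $c>0$. The adjoint $g^t=pg^{-1}$ sends $e_2$ to $(p/c)e_1$, so $c=1$ or $c=p$. If $c=p$, we replace $\varphi$ and $g$ by their adjoints, which does not affect the statement. So we may assume that $g(e_1)=e_2$.

Let $(H_i,\overline T_i,\alpha_i)$ be the reduction of $T_i$ along $e_i$. The map $g$ induces a morphism of Hodge structures $h:H_1\to H_2$ which multiplies the form by $p$ and extends $\varphi$. Since $g(t+ae_1)=g(t)+ae_2$, we have
\begin{equation}\label{eq: compatible}
\alpha_1=\alpha_2\circ h\quad\mbox{on }\overline T_1 .
\end{equation}
By Lemma \ref{lem: isogeny}, $h$ is induced by an isogeny $A_1\to A_2$ with $T_{A_i}=\overline T_i$. The isogeny commutes with $-1$, so it descends to a dominant rational map $f:\Km(A_1)\dashrightarrow\Km(A_2)$. By Theorem \ref{thm: recap SI}(1) we can identify $T_{\Km(A_i)}$ with $\overline T_i(2)$ in such a way that $f_*=h$. Now $\alpha_i$ is a Brauer class on $\Km(A_i)$ with kernel $T_i(2)$, and \eqref{eq: compatible} is the hypothesis of Proposition \ref{prop: key}. Hence $\varphi:T_1(2)\to T_2(2)$ is algebraic.

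(2) Let $T=T_i$. Its complement in $\Lambda$ represents zero, so $T$ has a reduction $(H,\overline T,\alpha)$. Let $S$ be a K3 surface with $T_S=\overline T$. This lattice is primitive in $H\simeq U^{\oplus 3}$. By Theorem \ref{thm: recap SI}(2) there is a rational map $\nu:S\dashrightarrow S'$ with $T_{S'}=\overline T(2)$ and $\nu_*$ the identity. We regard $\alpha$ as a Brauer class on both $S$ and $S'$. Its kernels are $T$ and $T(2)$, and Proposition \ref{prop: key} applies.

(3) The adjoint $\iota_2^t:T_2(2)\to T_2$ is the multiplication by 2. So $2\varphi$ is the composition of the algebraic morphisms
\[T_1\xrightarrow{\ \iota_1\ }T_1(2)\xrightarrow{\ \varphi\ }T_2(2)\xrightarrow{\ \iota_2^t\ }T_2.\qedhere\]
\end{proof}

\begin{theorem}\label{thm: IHC}
Let $X$ be a K3 surface with $\rho(X)\geq 18$ which is isogenous to an Abelian surface and has no complex multiplication by a quartic field. Let $Y$ be a K3 or an Abelian surface and let $\xi$ be an integral Hodge class on $X\times Y$.
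\begin{enumerate}
\item The class $2\xi$ is algebraic.
\item If $Y$ is a K3 surface and $T_X$, $T_Y$ are divisible by 2, then $\xi$ is algebraic.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem: reduction} we may assume that $\xi$ has degree 4 and that $\varphi=\varphi_\xi$ is an integral similitude. We must show that $2\varphi$, respectively $\varphi$, is induced by a cycle.

The space $T_X\otimes\Q$ embeds in $U^{\oplus 3}\otimes\Q$. If it has dimension 4, it meets a 3-dimensional isotropic subspace nontrivially, so it represents zero. Hence $\varphi$ is extendable by Proposition \ref{prop: extension}.

If $Y$ is a K3 surface, (1) follows from Theorem \ref{thm: similitudes}(3). If $Y$ is Abelian, then $T_Y(2)=T_{\Km(Y)}$. By Theorem \ref{thm: similitudes}(1) and (2), the map $\varphi:T_X\to T_Y(2)$ is induced by a cycle on $X\times\Km(Y)$. The transposed graph of $Y\dashrightarrow\Km(Y)$ induces the multiplication by 2 from $T_Y(2)$ to $T_Y$. The composition of the two cycles induces $2\varphi$.

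For (2), write $T_X=T_1(2)$ and $T_Y=T_2(2)$. Then $\varphi:T_1\to T_2$ is an integral similitude with the same multiplier. It is extendable by Proposition \ref{prop: extension}, and we conclude by Theorem \ref{thm: similitudes}(1).
\end{proof}

\subsubsection{Remarks on the remaining cases}\label{subsubsec: remarks}

Each hypothesis of Theorem \ref{thm: IHC} enters the proof at one place.

\begin{remark}
Quartic complex multiplication is excluded only to ensure that $\varphi_\xi$ is a similitude. For the countably many excluded surfaces, the theorem still holds for the classes $\xi$ such that $\varphi_\xi$ is a sum of integral similitudes.

If $\rho(X)=18$ and $T_X$ does not represent zero, then the complement of $T_X$ in $\Lambda$ has no isotropic vector, and no reduction exists.

If $\rho(X)=17$, there are integral similitudes which are not extendable. An example is the identity $T_X\to T_X(p)$ for a prime $p$. It has rank 5 modulo $p$, whereas a diagonal similitude of multiplier $p$ has rank 4 modulo $p$.
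\end{remark}

\section{Examples with Picard number 18}\label{sec: 18}

For an Abelian surface $A$ and $n\geq 1$, let $X_n$ be a K3 surface with a Hodge isometry $T_{X_n}\simeq T_A(n)$. Thus $X_1$ is the Shioda--Inose partner of $A$ and $X_2$ is its Kummer surface. When $A$ is a product of elliptic curves and $n\leq 6$, the surfaces $X_n$ are base changes of an elliptic fibration on $X_1$, see \cite{Sh2}. The following result relates $X_n$ to $A$ for every $n$.

\begin{theorem}\label{thm: example 18}
Let $A$ be an Abelian surface with $\rho(A)\geq 2$.
\begin{enumerate}
\item If $n$ is even, the identity $T_A\to T_A(n)$ is induced by a cycle on $A\times X_n$. If $n$ is odd, twice this map is induced by a cycle.
\item Assume that $\End_{Hdg}(T_A\otimes\Q)=\Q$ and that $n$ and $k$ are even. Then the integral Hodge conjecture holds for $A\times X_n$ and for $X_k\times X_n$.
\item If $\rho(A)=2$ and $n\geq 4$ is even, then $X_n$ is not a Kummer surface and has no Shioda--Inose structure.
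\end{enumerate}
\end{theorem}

\begin{proof}
(1) The lattice $T_A\subset U^{\oplus 3}$ has rank at most 4, and it represents zero if the rank is 4. For every $m\geq 1$ the identity $T_A\to T_A(m)$ is an integral similitude, and it is extendable by Proposition \ref{prop: extension}. By Theorem \ref{thm: similitudes}(1), the identity $T_A(2)\to T_A(2m)$ is induced by a cycle on $\Km(A)\times X_{2m}$. Composing with the graph of $A\dashrightarrow\Km(A)$ gives the statement for $n=2m$. If $n$ is odd, we take $m=n$ and compose further with the adjoint of $T_A(n)\to T_A(2n)$. This adjoint is the multiplication by 2, and it is algebraic by Theorem \ref{thm: similitudes}(2).

(2) Every morphism of Hodge structures $T_A\to T_A(n)$ is an integer multiple of the identity, so it is induced by a cycle. Applying this to $\varphi_\xi^t$, Lemma \ref{lem: reduction} gives the statement for $A\times X_n$. The statement for $X_k\times X_n$ is a case of Theorem \ref{thm: IHC}(2).

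(3) The lattices $T_A(n)$ and $T_A(n/2)$ have rank 4 and length 4. So neither has a primitive embedding in $U^{\oplus 3}$. Such an embedding of the first is necessary for a Shioda--Inose structure, and one of the second is necessary for $X_n$ to be a Kummer surface.
\end{proof}

\section{Examples with Picard number 17}\label{sec: 17}

Theorem \ref{thm: similitudes} also applies to some 3-dimensional families. Let $A$ be an Abelian surface with $NS(A)\simeq\langle 2d\rangle$, so that $T_A\simeq U\oplus M$ with $M=U\oplus\langle -2d\rangle$. Let $u,v$ be the standard basis of the first summand. For $n\geq 1$ define
$$\varphi_n:U\oplus M\to T_n:=U\oplus M(n),\qquad u\mapsto u,\quad v\mapsto nv,\quad x\mapsto x\ \ (x\in M).$$
We give $T_n$ the period transported by $\varphi_n$. Then $\varphi_n$ is an integral similitude of multiplier $n$. Let $Y_n$ be a K3 surface with
$$T_{Y_n}=T_n(2)=U(2)\oplus U(2n)\oplus\langle -4dn\rangle .$$

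\begin{theorem}
The integral Hodge conjecture holds for $\Km(A)\times Y_n$ and for $A\times Y_n$. If $n\geq 2$, then $Y_n$ is not a Kummer surface and has no Shioda--Inose structure.
\end{theorem}

\begin{proof}
The proof of Proposition \ref{prop: extension}, applied to the identity $M\to M(n)$, embeds $M$ and $M(n)$ in the first three copies of $U$ in $\Lambda$. The corresponding diagonal similitude is $g(u_i)=u_i$, $g(v_i)=nv_i$. We extend both embeddings by $u\mapsto u_4$, $v\mapsto v_4$, and then $g$ restricts to $\varphi_n$. The complement of $T_A$ in $\Lambda$ is rationally isometric to $M(-1)$, which represents zero. Hence $\varphi_n$ is extendable.

By Theorem \ref{thm: similitudes}(1), $\varphi_n$ is induced by a cycle on $\Km(A)\times Y_n$. Composing with the graph of $A\dashrightarrow\Km(A)$, it is also induced by a cycle on $A\times Y_n$. The rank of $T_A$ is 5, so $\End_{Hdg}(T_A\otimes\Q)$ is not a CM field, and it equals $\Q$ by \cite{Z} and \cite[Lemma 3.2]{vG}. Since $\varphi_n(u)$ is primitive, every morphism of Hodge structures $T_A\to T_n$ is an integer multiple of $\varphi_n$. The first statement now follows from Lemma \ref{lem: reduction}.

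For $n\geq 2$ the lattices $T_n$ and $T_n(2)$ have rank 5 and length at least 3. So they have no primitive embedding in $U^{\oplus 3}$, which proves the second statement.
\end{proof}

\end{document}
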